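\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mult}{\operatorname{Mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Algebraic expansions of Presburger arithmetic]{Undecidability with two quantifier blocks in algebraic expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if Presburger arithmetic is allowed coefficients from $\Z[\alpha]$, where $\alpha$ is a real algebraic number of degree at least $3$, then the sets defined by $\exists\forall$-formulas are exactly the recursively enumerable sets. Previously, one quantifier block was known to be decidable and four blocks to be undecidable. It follows that parametric integer programming with coefficients in $\Z[\alpha]$ is undecidable in fixed dimension. For transcendental $\alpha$ we prove that three blocks are undecidable.
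\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following extension of Presburger arithmetic, whose complexity was investigated by Hieronymi, Nguyen and Pak in \cite{HNP}:

\begin{definition}
Fix a real number $\alpha$. An \emph{$\alpha$-Presburger formula} is built from inequalities
$$a_1x_1+\dots+a_nx_n\leq b \qquad (a_1,\dots,a_n,b\in\Z[\alpha])$$
using Boolean connectives and quantifiers, with all variables ranging over $\Z$. It is a \emph{$\Sigma_k$-formula} if it consists of $k$ alternating blocks of quantifiers, the first one existential, followed by a quantifier-free formula. Blocks may be empty.
\end{definition}

If $\alpha$ is rational or quadratic, the truth of $\alpha$-Presburger sentences is decidable \cite{Hieronymi}. For every other $\alpha$ it is undecidable: building on work of Hieronymi and Tychonievich \cite{HT}, the authors of \cite{HNP} showed this for sentences with four blocks of quantifiers. At the other end, sentences with one block are decidable for every algebraic $\alpha$, by a theorem of Khachiyan and Porkolab \cite{KP}. This leaves the cases of two and three blocks, which to our knowledge have remained open.

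The case of two blocks is of particular interest because it contains \emph{parametric integer programming}, the problem of deciding whether every integer point of one polyhedron lifts to an integer point of another. For rational polyhedra of fixed dimension this can be done in polynomial time, by work of Kannan \cite{Kannan} and of Eisenbrand and Shmonin \cite{ES}. Ordinary integer programming in fixed dimension stays polynomial when the coefficients are algebraic \cite{KP}, so one might expect the same of the parametric problem.

Our main result shows that two blocks already express every recursively enumerable set.

\begin{thm}\label{main}
Let $\alpha$ be a real algebraic number of degree at least $3$. A subset of $\Z^n$ is defined by an $\alpha$-Presburger $\Sigma_2$-formula if and only if it is recursively enumerable.
\end{thm}

This settles decidability for all algebraic scalars and all numbers of blocks:

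\begin{cor}\label{classification}
Let $\alpha$ be a real algebraic number of degree $d$ and let $k\geq1$. The truth of $\alpha$-Presburger $\Sigma_k$-sentences is decidable if and only if $k=1$ or $d\leq2$. If $d\geq3$, then the $\Sigma_{k+1}$-definable sets are exactly the $\Sigma^0_k$ sets of the arithmetical hierarchy.
\end{cor}

Undecidability persists when there are no disjunctions and everything except a single integer parameter is fixed.

\begin{thm}\label{pip}
Let $\alpha$ be a real algebraic number of degree at least $3$ and let $E\subseteq\Z$ be recursively enumerable. There are polyhedra $P\subseteq\R^{1+m}$ and $Q\subseteq\R^{1+m+n}$, defined by weak linear inequalities over $\Z[\alpha]$, such that for every $t\in\Z$,
$$t\notin E\iff \forall x\in\Z^m\ \big[(t,x)\in P\rightarrow\exists y\in\Z^n\ (t,x,y)\in Q\big].$$
\end{thm}

For example, no algorithm solves parametric integer programming over $\Q(\sqrt[3]{2})$ or over $\Q(\sqrt2,\sqrt3)$, even in a suitable fixed dimension.

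The proof of Theorem~\ref{main} uses the units of a number field. A separate argument lowers the known bound from four blocks to three for transcendental scalars.

\begin{thm}\label{three}
Let $\alpha$ be any real number which is neither rational nor quadratic. Every recursively enumerable subset of $\Z^n$ is defined by an $\alpha$-Presburger $\Sigma_3$-formula. In particular, the truth of $\Sigma_3$-sentences is undecidable.
\end{thm}

One step in the proof of Theorem~\ref{main} resembles Goodrick's parametric version \cite{Goodrick} of Cooper's quantifier elimination \cite{Cooper}. Cooper shifts a solution repeatedly by a fixed step and looks only at the boundary layer, where one more shift would destroy it. Goodrick observed that the step may depend on a parameter, in which case the layer is inspected by a bounded quantifier. We take the step to be a variable vector $X$. One bounded universal quantifier can then certify that a vector $Y$ is an integer multiple of $X$. Such a certificate is always correct, but it is not available for every $X$. Most of our work goes into finding enough good vectors $X$ to simulate multiplication by a freely chosen real parameter.

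Section 2 introduces the vectors that we need and discusses related work. The three theorems are proved in Section 3.

\section{Systems of forms and isolated vectors}

We write $K=\Q(\alpha)$ and $\N=\{0,1,2,\dots\}$. For a real number $x$, its fractional part is $\{x\}$ and its distance to the nearest integer is $\|x\|$. By ``formula'' we mean an $\alpha$-Presburger formula. Since denominators can be cleared, formulas may use arbitrary coefficients from $K$. For $k\geq 1$, the $\Sigma_k$-definable sets are closed under finite unions, finite intersections and projections.

Apart from textbook results, we rely on the following three theorems.

\begin{fact}\label{facts}
\begin{enumerate}
\item \textup{(Davis, Putnam, Robinson and Matiyasevich; see \cite{Mat}.)} For every recursively enumerable $E\subseteq\Z^n$ there is an integer polynomial $D$ such that $x\in E$ if and only if $D(x,y)=0$ for some tuple $y$ of positive integers.
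\item \textup{(Khachiyan and Porkolab \cite{KP}.)} If $\alpha$ is algebraic, it is decidable whether a finite system of strict and weak linear inequalities over $\Z[\alpha]$ has an integer solution. Hence the truth of $\Sigma_1$-sentences is decidable.
\item \textup{(Presburger; Hieronymi \cite{Hieronymi}.)} If $\alpha$ is rational or quadratic, the truth of $\alpha$-Presburger sentences is decidable.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{system of forms} on $\Z^m$ is a finite set $L$ of linear forms with coefficients in $K$ which contains the $m$ coordinate functions. Given $L$, the \emph{box} of $Y\in\Z^m$ is
$$B(Y)=\{y\in\Z^m:\ \ell(y)\text{ lies weakly between }0\text{ and }\ell(Y)\text{ for all }\ell\in L\}.$$
\end{definition}

Every box is finite, and the relation $y\in B(Y)$ is defined by a quantifier-free formula in the variables $y$ and $Y$.

\begin{definition}
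Let $N\geq1$. A nonzero vector $X\in\Z^m$ is \emph{$N$-isolated} for $L$ if every $y\in\Z^m$ satisfying
$$|\ell(y)|\leq N|\ell(X)|\quad\text{for all }\ell\in L$$
is an integer multiple of $X$.
\end{definition}

\begin{example}\label{cf}
Let $L$ consist of the forms $q$, $p$ and $q\alpha-p$ on $\Z^2$. Suppose that $q>0$ and $p$ are coprime and that $q|q\alpha-p|<1/(2N)$. Then $(q,p)$ is $N$-isolated. Indeed, if $(q',p')$ satisfies the inequalities in the definition, then
$$|qp'-pq'|=|q'(q\alpha-p)-q(q'\alpha-p')|<1,$$
so $(q',p')$ is proportional to $(q,p)$. Such pairs exist for all $N$ when the partial quotients of $\alpha$ are unbounded. That property is not known for any algebraic number, so we will construct isolated vectors in a higher dimension.
\end{example}

Our results leave one case of two-block sentences unsettled:

\begin{question}
Is the truth of $\Sigma_2$-sentences undecidable for every transcendental $\alpha$?
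\end{question}

\subsection{Comparison with previous work}

The closest earlier result is the four-block theorem of Hieronymi, Nguyen and Pak \cite{HNP}. Like \cite{HT}, it uses Ostrowski numeration and Kronecker's density theorem to store an arbitrary finite sequence in boundedly many integers. Related methods apply to other expansions of Presburger arithmetic \cite{HS,KNO}. Our proof of Theorem~\ref{three} uses the coding idea of \cite{HT,HNP}. Our contribution there is to make the successor relation on positions universal and the decoding a total function, so that both are needed only as hypotheses of implications.

Checking every entry of a stored sequence in this way still takes three blocks. Our proof of Theorem~\ref{main} stores no sequences, and uses neither Ostrowski numeration nor continued fractions.

Several of its ingredients have precedents. Lemma~\ref{boundary} is analogous to \cite[Lemma 3.7]{Goodrick}, and boxes are intervals in the conformal order familiar from Graver's work \cite{Graver}. Universal formulas asserting that a region has no lattice points are used to define best approximations by Nguyen and Pak \cite{NP} and in \cite{HNP}. Glivick\'y and Pudl\'ak \cite{GP} showed that multiplication by two suitable parameters already yields wild definable sets; see also \cite{BGNW}. In those papers the parameters belong to the language, whereas we have to manufacture them from one fixed scalar. Finally, the use of units to produce unusually good approximations to algebraic numbers goes back to Cassels and Swinnerton-Dyer \cite{CSD} and to Peck \cite{Peck}, and Lemma~\ref{curve} is in their spirit. The main new step is Lemma~\ref{dense}, which gives isolated vectors with first coordinate $1$ on which a fixed linear form is as close as we like to a prescribed value.

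\section{Proofs of Theorems~\ref{main}, \ref{pip} and \ref{three}}

We first prove Theorem~\ref{main} through a series of lemmas ending with Lemma~\ref{dense}. The other two theorems are treated afterwards in separate subsections. We begin with two lemmas which hold for every real $\alpha$.

\begin{lem}\label{dprm}
Let $r\geq 1$. If the relation $k=ij$ on positive integers is $\Sigma_r$-definable, then so is every recursively enumerable subset of $\Z^n$.
\end{lem}

\begin{proof}
Take $D$ as in Fact~\ref{facts}(1) and write each $x_i$ as a difference of two positive integers. Introduce a new variable for each product needed to compute the monomials of the resulting polynomial. The equation $D=0$ then becomes a conjunction of linear equations and relations $k=ij$ between positive integers. Quantifying the additional variables existentially gives a $\Sigma_r$-definition.
\end{proof}

Given a system of forms, let $\Mult(X,Y)$ be the universal formula
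\begin{equation}\tag{$\star$}\label{star}
\forall y\ \big[\,\big(y\in B(Y)\ \wedge\ y-X\notin B(Y)\big)\rightarrow y=0\,\big].
\end{equation}
It says that the boundary layer of $B(Y)$ for the step $X$ contains no point other than the origin.

\begin{lem}\label{boundary}
Let $X\in\Z^m$ be nonzero.
\begin{enumerate}
\item If $\Mult(X,Y)$ holds, then $Y=jX$ for some $j\in\N$.
\item If $X$ is $N$-isolated, then $\Mult(X,jX)$ holds for every integer $j$ with $0\leq j\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $B(Y)$ is finite and contains $Y$. So there is a largest $j\in\N$ with $Y-jX\in B(Y)$, and \eqref{star} gives $Y-jX=0$.

(2) By isolation, every point of $B(jX)$ is an integer multiple of $X$. Hence $B(jX)=\{0,X,\dots,jX\}$, and \eqref{star} follows.
\end{proof}

From here until the end of Section~\ref{sec:pip}, $\alpha$ is algebraic of degree $d\geq3$, and $e=d-1$. Replacing $\alpha$ by a positive integer multiple, we assume that it is an algebraic integer. Let $p$ be its minimal polynomial, with complex roots $\alpha_0=\alpha,\alpha_1,\dots,\alpha_e$, and let $\sigma_i:K\to\C$ be the embedding sending $\alpha$ to $\alpha_i$.

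For a positive unit $u$ of the ring $\Z[\alpha]$, put
$$g(u)=(g_1(u),\dots,g_e(u))\in(\C^\times)^e,\qquad g_i(u)=u^{1/e}\sigma_i(u).$$
The map $g$ is a group homomorphism. Let $G$ be the closure of its image in $(\C^\times)^e$. The next lemma is the step which fails for quadratic $\alpha$. Exponentials of vectors are taken coordinatewise.

\begin{lem}\label{curve}
There is $A=(A_1,\dots,A_e)\in\C^e$, with nonzero and pairwise distinct coordinates, such that $\exp(sA)\in G$ for all $s\in\R$.
\end{lem}

\begin{proof}
By the closed subgroup theorem for Lie groups, the identity of $(\C^\times)^e$ has a neighborhood $\Omega$ such that every element of $G\cap\Omega$ has the form $\exp(A)$ with $\exp(\R A)\subseteq G$. We may assume that $\Omega=\Omega^{-1}$, and that all coordinates of points of $\Omega$ have modulus in $[1/2,2]$. It suffices to find $u$ such that $g(u)\in\Omega$ and the numbers $1,g_1(u),\dots,g_e(u)$ are pairwise distinct.

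Let $K$ have $r_1$ real embeddings and $r_2$ conjugate pairs of non-real embeddings, and put $r=r_1+r_2-1\geq1$. By Dirichlet's unit theorem, which holds for orders, the positive units of $\Z[\alpha]$ form a free abelian group of rank $r$. We have $\prod_i|g_i(u)|=1$, and $|g_i(u)|=|g_k(u)|$ whenever $\alpha_k=\overline{\alpha_i}$. These conditions define a closed subgroup $H$ of $(\C^\times)^e$ isomorphic to $\R^{r-1}\times(\R/\Z)^e$.

Choose a neighborhood $\Omega'$ of the identity in $H$ with $\Omega'(\Omega')^{-1}\subseteq\Omega$. Consider the $n^r$ positive units whose exponents in a fixed basis lie in $\{0,\dots,n-1\}$. Their images are covered by $O(n^{r-1})$ translates of $\Omega'$. So the largest number of these units sent into a single translate tends to infinity with $n$. Taking quotients, we find infinitely many $u$ with $g(u)\in\Omega$. Those with $1/2\leq u\leq2$ are algebraic integers of $K$ with bounded conjugates, so there are only finitely many of them. After inverting if necessary, we obtain $u>2$ with $g(u)\in\Omega$.

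Fix $i\geq1$, and let $\tau$ be an automorphism of the splitting field of $p$ with $\tau(\alpha_i)=\alpha$. If $g_i(u)=g_k(u)$ for some $k\neq i$, then $\sigma_i(u)=\sigma_k(u)$. Applying $\tau$ gives $u=\sigma_l(u)$ for some $l\geq1$, and then $|g_l(u)|=u^{1+1/e}>2$. If $g_i(u)=1$, then $u\,\sigma_i(u)^e=1$. Applying $\tau$ gives $\sigma_l(u)\,u^e=1$ for some $l\geq1$, and then $|g_l(u)|=u^{1/e-e}<1/2$, because $e\geq2$. Both conclusions contradict $g(u)\in\Omega$.
\end{proof}

Next we let the units act on a lattice in such a way that the coordinates of $g(u)$ can be read off without rescaling.

\begin{definition}
Let $M$ be the ring $\Z[S,T]/(p(S),p(T))$, identified with $\Z^{d^2}$ through the basis $S^aT^b$ with $0\leq a,b<d$. For $z\in M$ and $0\leq i,k\leq e$, write $z[i,k]=z(\alpha_i,\alpha_k)$.

A \emph{cell} is one of the four sets $I\times I'$ in which each of $I$ and $I'$ is either $\{0\}$ or $\{1,\dots,e\}$. The \emph{cell forms} of $I\times I'$ are
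$$z\longmapsto\sum_{i\in I}\sum_{k\in I'}\alpha_i^a\,\alpha_k^b\,z[i,k]\qquad(0\leq a<|I|,\ \ 0\leq b<|I'|).$$
We denote by $\rho$ the cell form $\rho(z)=\sum_{i=1}^e z[i,0]$.
\end{definition}

The value of a cell form at a monomial is a product of two sums of the shape $\sum_{i\in I}\alpha_i^n$. Such a sum equals either $\alpha^n$ or $\operatorname{Tr}_{K/\Q}(\alpha^n)-\alpha^n$. Hence all cell forms have coefficients in $\Z[\alpha]$.

We will use two further observations. First, by the Vandermonde determinant, the $d^2$ functions $z[i,k]$ are linearly independent over $\C$, so only finitely many $z\in M$ satisfy a given bound on all the $|z[i,k]|$. Second,
\begin{equation}\label{inj}
z[i,0]=0\text{ for all }0\leq i\leq e\quad\Longrightarrow\quad z=0.
\end{equation}
Indeed, in that case $z(S,\alpha)$ is a polynomial of degree less than $d$ with $d$ roots. Its coefficients therefore vanish, and they are integer combinations of the linearly independent numbers $1,\alpha,\dots,\alpha^{d-1}$.

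For a positive unit $u=U(\alpha)$, where $U$ is an integer polynomial, let
$$\eta_u=U(S)^e\,U(T)\in M.$$
Since $U$ is invertible modulo $p$, multiplication by $\eta_u$ is a bijection of $M$. We have
\begin{equation}\label{eta}
\eta_u[i,k]=\sigma_i(u)^e\sigma_k(u),\qquad\text{and in particular}\quad\eta_u[i,0]=g_i(u)^e\ \text{ for }i\geq1.
\end{equation}
Let $w=S-T\in M$. Then $w[0,0]=0$, while $w[i,0]\neq0$ for $i\geq1$. Put $M_0=\{z\in M:z[0,0]=0\}$.

\begin{lem}\label{finite}
For every $N\geq1$ and every compact $\mathcal{K}\subseteq(\C^\times)^e$ there is a finite set $Z\subseteq M_0$ with the following property. If $g(u)\in\mathcal{K}$, $z\in M$, and $|\ell(\eta_uz)|\leq N|\ell(\eta_uw)|$ for all cell forms $\ell$, then $z\in Z$.
\end{lem}

\begin{proof}
For a cell $\mathcal{I}$, let $|z|_{\mathcal{I}}=\max\{|z[i,k]|:(i,k)\in\mathcal{I}\}$. The cell forms of $\mathcal{I}$ are obtained from the functions $z[i,k]$ with $(i,k)\in\mathcal{I}$ by a tensor product of two invertible Vandermonde matrices. The hypothesis therefore gives
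$$|\eta_uz|_{\mathcal{I}}\leq C_1N\,|\eta_uw|_{\mathcal{I}},$$
where $C_1$ depends only on $\alpha$.

For $i,i'\geq1$ we have $\sigma_i(u)/\sigma_{i'}(u)=g_i(u)/g_{i'}(u)$. So by \eqref{eta}, the ratio of any two of the numbers $|\eta_u[i,k]|$ with $(i,k)\in\mathcal{I}$ is at most a constant $C_2$ depending only on $\mathcal{K}$ and $e$. It follows that $|z|_{\mathcal{I}}\leq C_1C_2N\,|w|_{\mathcal{I}}$ for each of the four cells. This confines $z$ to a finite set independent of $u$. The cell $\{0\}\times\{0\}$ gives $z[0,0]=0$.
\end{proof}

Fix $A$ as in Lemma~\ref{curve}. For $z\in M$ and $s\in\R$, put
$$h_z(s)=\sum_{i=1}^e z[i,0]\exp(sA_i).$$
For each $s$ there is a sequence of positive units $u_\nu$ with $g(u_\nu)\to\exp(sA/e)$. By \eqref{eta}, any such sequence satisfies
\begin{equation}\label{limit}
\rho(\eta_{u_\nu}z)\longrightarrow h_z(s)\qquad\text{for every }z\in M.
\end{equation}
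In particular, each $h_z$ is a real-valued analytic function.

The numbers $0,A_1,\dots,A_e$ are distinct, so the functions $1,\exp(sA_1),\dots,\exp(sA_e)$ are linearly independent over $\C$ on every open interval. Hence $f=h_w$ is not constant. Choose an open interval on which $f'$ has no zeros, let $J$ be its image under $f$, and let $f^{-1}$ be the analytic inverse defined on $J$. Fix a rational number $c\neq0$ with $c/3\in J$, and let
$$\Delta=\{(\xi_1,\xi_2,\xi_3)\in J^3:\xi_1+\xi_2+\xi_3=c\}.$$
This is a nonempty, convex, relatively open subset of a plane.

\begin{definition}
For $\zeta=(n,z_1,z_2,z_3)\in\Z\times M_0^3$, define $F_\zeta:\Delta\to\R$ by
$$F_\zeta(\xi)=\sum_{a=1}^3h_{z_a}\big(f^{-1}(\xi_a)\big)-cn.$$
A point $\xi\in\Delta$ is \emph{generic} if $F_\zeta(\xi)=0$ holds only when $\zeta$ is an integer multiple of $(1,w,w,w)$.
\end{definition}

\begin{lem}\label{generic}
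The generic points are dense in $\Delta$.
\end{lem}

\begin{proof}
Each $F_\zeta$ is analytic on the connected set $\Delta$, so either it vanishes identically or its zero set is nowhere dense. There are only countably many $\zeta$. By Baire's theorem, it suffices to show that if $F_\zeta$ vanishes identically, then $\zeta=n(1,w,w,w)$.

Put $\varphi_a=h_{z_a}\circ f^{-1}$. Differentiating the identity $F_\zeta=0$ along $\Delta$ gives
$$\varphi_1'(\xi_1)=\varphi_2'(\xi_2)=\varphi_3'(\xi_3)\qquad\text{for all }\xi\in\Delta.$$
Near the point $(c/3,c/3,c/3)$, any two of the coordinates can be varied independently. So all three derivatives are equal to one constant $\kappa$ near $c/3$. Thus each function $h_{z_a}-\kappa f$ is constant on an interval. By the linear independence noted above,
$$z_a[i,0]=\kappa\,w[i,0]\qquad(1\leq i\leq e,\ \ 1\leq a\leq3).$$
Consequently $h_{z_a}=\kappa f$, and $F_\zeta$ is the constant $\kappa c-cn$. Since $c\neq0$, we get $\kappa=n$. We also have $z_a[0,0]=w[0,0]=0$, so \eqref{inj} applied to $z_a-nw$ shows that $z_a=nw$.
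\end{proof}

We can now produce the isolated vectors. Let $m=3d^2+1$, and write the elements of $\Z^m=\Z\times M^3$ as $y=(y_0,y_1,y_2,y_3)$. Let $L$ be the system consisting of the coordinate functions, all cell forms applied to each of $y_1,y_2,y_3$, and the form
$$\Lambda(y)=\rho(y_1)+\rho(y_2)+\rho(y_3)-cy_0.$$

\begin{lem}\label{dense}
There is a linear form $\lambda$ on $\Z^m$ with coefficients in $K$ such that, for every $N\geq1$, the closure of the set
$$\{\lambda(X):X\text{ is $N$-isolated for $L$ and }X_0=1\}$$
contains the interval $[0,2]$.
\end{lem}

\begin{proof}
The projection of $\Delta$ to the first coordinate is an open interval containing $c/3$. Choose a positive integer $C$ such that this interval contains $[c/3,\,c/3+2/C]$, and set
$$\lambda(y)=C\big(\rho(y_1)-cy_0/3\big).$$
Fix $N$ and a generic point $\xi$. By Lemma~\ref{generic}, it is enough to show that $C(\xi_1-c/3)$ lies in the closure of the displayed set.

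For $a=1,2,3$, let $s_a=f^{-1}(\xi_a)$ and choose positive units $u_{a,\nu}$ with $g(u_{a,\nu})\to\exp(s_aA/e)$ as $\nu\to\infty$. Let $\Phi_\nu$ be the automorphism of the group $\Z\times M^3$ given by
$$\Phi_\nu(n,z_1,z_2,z_3)=(n,\ \eta_{u_{1,\nu}}z_1,\ \eta_{u_{2,\nu}}z_2,\ \eta_{u_{3,\nu}}z_3),$$
and put $X^{(\nu)}=\Phi_\nu(1,w,w,w)$. By \eqref{limit},
\begin{equation}\label{link}
\Lambda(\Phi_\nu\zeta)\longrightarrow F_\zeta(\xi)\qquad\text{for every }\zeta\in\Z\times M_0^3.
\end{equation}
In particular $\Lambda(X^{(\nu)})\to\xi_1+\xi_2+\xi_3-c=0$. Likewise $\lambda(X^{(\nu)})\to C(\xi_1-c/3)$. It remains to show that $X^{(\nu)}$ is $N$-isolated for all large $\nu$.

Suppose that $|\ell(y)|\leq N|\ell(X^{(\nu)})|$ for all $\ell\in L$, and write $y=\Phi_\nu\zeta$. The first coordinate of $\zeta$ has absolute value at most $N$. All the points $g(u_{a,\nu})$ lie in one compact subset of $(\C^\times)^e$. So by Lemma~\ref{finite}, $\zeta$ belongs to a finite set $Z'\subseteq\Z\times M_0^3$ which does not depend on $\nu$.

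By \eqref{link}, once $\nu$ is large enough we have
$$|\Lambda(\Phi_\nu\zeta')|>N|\Lambda(X^{(\nu)})|$$
for each of the finitely many $\zeta'\in Z'$ with $F_{\zeta'}(\xi)\neq0$. For such $\nu$, our assumption on $y$ forces $F_\zeta(\xi)=0$. Since $\xi$ is generic, $\zeta$ is an integer multiple of $(1,w,w,w)$, and therefore $y$ is an integer multiple of $X^{(\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{facts}(2), universal formulas define recursive sets. So every $\Sigma_2$-definable set is recursively enumerable.

For the converse, by Lemma~\ref{dprm} we only need to define multiplication. We claim that positive integers $i,j,k$ satisfy $k=ij$ if and only if there are $X,Y,W,X',Y',W'\in\Z^m$ such that
\begin{gather*}
X_0=X_0'=1,\qquad Y_0=Y_0'=i,\qquad W_0=k-1,\qquad W_0'=k+1,\\
\Mult(X,Y)\wedge\Mult(X,W)\wedge\Mult(X',Y')\wedge\Mult(X',W'),\\
\lambda(Y')<1<\lambda(Y),\qquad\lambda(W)<j<\lambda(W').
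\end{gather*}
This is a $\Sigma_2$-condition, since $\Mult$ is universal.

Suppose that such vectors exist, and put $\theta=\lambda(X)$ and $\theta'=\lambda(X')$. By Lemma~\ref{boundary}(1) and a comparison of first coordinates,
\begin{equation}\label{multiples}
Y=iX,\qquad W=(k-1)X,\qquad Y'=iX',\qquad W'=(k+1)X'.
\end{equation}
The last line of the condition then reads
\begin{equation}\label{squeeze}
i\theta'<1<i\theta,\qquad(k-1)\theta<j<(k+1)\theta'.
\end{equation}
Hence $(k-1)/i<j<(k+1)/i$, which means that $k=ij$.

Conversely, let $k=ij$. Then \eqref{squeeze} holds for all $\theta>1/i$ and $\theta'<1/i$ sufficiently close to $1/i$. As $0<1/i<2$, Lemma~\ref{dense} provides $(k+1)$-isolated vectors $X$ and $X'$ with first coordinate $1$ such that $\theta=\lambda(X)$ and $\theta'=\lambda(X')$ satisfy \eqref{squeeze}. Define the other four vectors by \eqref{multiples}. Since $i\leq k$, all four instances of $\Mult$ hold by Lemma~\ref{boundary}(2).
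\end{proof}

\begin{proof}[Proof of Corollary~\ref{classification}]
The decidable cases are parts (2) and (3) of Fact~\ref{facts}. In degree at least $3$, Theorem~\ref{main} gives a $\Sigma_2$-formula defining a non-recursive set, so the truth of $\Sigma_k$-sentences is undecidable for all $k\geq2$. The last assertion follows from Theorem~\ref{main} by induction on $k$, because in both hierarchies each level consists of the projections of complements of sets from the previous level.
\end{proof}

\subsection{Proof of Theorem~\ref{pip}}\label{sec:pip}

The task is to remove disjunctions although the variables are unbounded. Call a positive integer $q$ a \emph{record} if $\{q\alpha\}<\{q'\alpha\}$ whenever $1\leq q'<q$. For any irrational $\alpha$ there are infinitely many records, and $\{q\alpha\}$ tends to $0$ along them.

For $z=(q,q^*)\in\Z^2$, write $q(z)=q$ and $\varepsilon(z)=q\alpha-q^*$. Let
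$$\Gamma=\{z\in\Z^2:q(z)\geq0\text{ and }\varepsilon(z)\geq0\}.$$

\begin{lem}\label{atom}
If $q$ is a record, then $z=(q,\lfloor q\alpha\rfloor)$ is not a sum of two nonzero elements of $\Gamma$.
\end{lem}

\begin{proof}
Each summand $z'$ would satisfy $\varepsilon(z')\leq\varepsilon(z)=\{q\alpha\}<1$. This excludes $q(z')=0$, so both summands would have $1\leq q(z')<q$. But then $\varepsilon(z')\geq\{q(z')\alpha\}>\{q\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pip}]
By Theorem~\ref{main}, there is a quantifier-free $\psi$ such that $t\notin E$ if and only if $\forall x\,\exists y\ \psi(t,x,y)$. An affine form over $\Z[\alpha]$ can be written as $\ell=\sum_{a<d}\ell_a\alpha^a$, where the $\ell_a$ are affine forms over $\Z$. At integer points, $\ell<0$ is equivalent to
$$\ell\leq0\ \wedge\ \bigvee_{a<d}(\ell_a\geq1\vee\ell_a\leq-1).$$
So we may assume that $\psi=\psi_1\vee\dots\vee\psi_r$, where each $\psi_i$ is a conjunction of weak inequalities $\ell_{ij}(t,x,y)\leq0$.

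Let $\mu(t,x)$ be the maximum of $1$, $|t|$ and the absolute values of the coordinates of $x$. Choose a positive integer $C$ with $\ell_{ij}(t,x,0)\leq C\mu(t,x)$ for all $i,j,t,x$. Consider the following statement about $t$: for every integer tuple $x$ and every $z\in\Gamma$ with $q(z)\geq C\mu(t,x)$, there are integer tuples $y_1,\dots,y_r$ and points $z_1,\dots,z_r\in\Gamma$ such that
$$z=z_1+\dots+z_r\qquad\text{and}\qquad\ell_{ij}(t,x,y_i)\leq q(z)-q(z_i)\ \text{ for all }i,j.$$
Its hypothesis and its conclusion are both systems of weak linear inequalities over $\Z[\alpha]$. It therefore has the form required by the theorem, and we check that it is equivalent to $t\notin E$.

Suppose that $t\notin E$, and let $x$ and $z$ be given. Choose $i$ and $y_i$ such that $\psi_i(t,x,y_i)$ holds, and put $z_i=z$. For $i'\neq i$, put $y_{i'}=0$ and $z_{i'}=0$. All the inequalities hold, by the choice of $C$.

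Conversely, suppose that the statement holds, and let $x$ be given. Apply it to $z=(q,\lfloor q\alpha\rfloor)$, where $q\geq C\mu(t,x)$ is a record. Since $\Gamma$ is closed under addition, Lemma~\ref{atom} shows that $z_i=z$ for some $i$. Then $\psi_i(t,x,y_i)$ holds. As $x$ was arbitrary, $t\notin E$.
\end{proof}

\subsection{Proof of Theorem~\ref{three}}

Now let $\alpha$ be any real number which is neither rational nor quadratic, and put $\beta=\alpha^2$. The numbers $1,\alpha,\beta$ are linearly independent over $\Q$. By Kronecker's theorem, the points $(\{n\alpha\},\{n\beta\})$ with $n\in\N$ are dense in the unit square.

The functions $x\mapsto\lfloor x\alpha\rfloor$ and $x\mapsto\lfloor x\beta\rfloor$ have quantifier-free graphs. So a Boolean combination of linear inequalities involving the corresponding fractional parts can be written both as an existential and as a universal formula. Such conditions can be absorbed into the innermost block of quantifiers, and we treat them as quantifier-free when counting blocks.

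\begin{definition}
Let $Y\geq1$ be an integer. An integer $y\in[0,Y]$ is a \emph{mark} of $Y$ if $\{y\alpha\}\leq\{Y\alpha\}$ and no integer $y'\in[0,y)$ satisfies $\{y\alpha\}<\{y'\alpha\}\leq\{Y\alpha\}$.

For integers $X$, $y\geq0$ and $B\geq1$, let $n(X,y)$ be the integer $n\in[0,y]$ which minimizes $\{(X-n)\alpha\}$. Let $v(X,y,B)$ be the integer $a\in[0,B]$ which minimizes $\{(n(X,y)-a)\beta\}$.
\end{definition}

The first mark of $Y$ is $0$ and the last is $Y$. The mark following a mark $y<Y$ is the least $y'>y$ with $\{y\alpha\}<\{y'\alpha\}\leq\{Y\alpha\}$. Hence ``$y<y'$ are consecutive marks of $Y$'' is a universal condition.

Both minimizers are unique, as $\alpha$ and $\beta$ are irrational, and being a minimizer is a universal condition. So $v$ is a total function on the stated domain and its graph is $\Sigma_2$-definable. Note that $v(X,0,B)=0$.

\begin{lem}\label{coding}
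Let $B,j\geq1$, and let $a_1,\dots,a_j$ and $a_1',\dots,a_j'$ be integers in $[0,B]$. There are integers $X,X',Y$ such that $Y$ has exactly $j+1$ marks $0=y_0<\dots<y_j=Y$, and
$$v(X,y_l,B)=a_l,\qquad v(X',y_l,B)=a_l'\qquad(1\leq l\leq j).$$
\end{lem}

\begin{proof}
Let $\gamma=\min\{\|b\beta\|:1\leq b\leq B\}$. Start with $n_0=n_0'=y_0=0$ and $\delta_0=1$, and make the following choices for $l=1,\dots,j$ in turn.
\begin{enumerate}
\item By Kronecker's theorem, choose $n_l\in\N$ such that
$$\{(n_l-n_{l-1})\alpha\}<\delta_{l-1}/2\qquad\text{and}\qquad\{(n_l-a_l)\beta\}<\gamma.$$
Choose $n_l'$ in the same way from $n_{l-1}'$ and $a_l'$.
\item Choose a record $q_l\geq\max(n_l,n_l')$ with $\{q_l\alpha\}<\delta_{l-1}/2$. Put $y_l=y_{l-1}+q_l$.
\item Choose $\delta_l>0$ with $\delta_l\leq\delta_{l-1}/2$ and $\delta_l\leq\|b\alpha\|$ for all integers $1\leq b\leq y_l$.
\end{enumerate}
Set $X=n_j$, $X'=n_j'$ and $Y=y_j$.

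Summing a geometric series gives $\{(X-n_l)\alpha\}<\delta_l$. If some other $n\in[0,y_l]$ had a smaller value of $\{(X-n)\alpha\}$, then $\|(n-n_l)\alpha\|<\delta_l$, contrary to (3). So $n(X,y_l)=n_l$. In the same way, the choice of $\gamma$ gives $v(X,y_l,B)=a_l$. The argument for $X'$ is identical.

It remains to identify the marks. The sum of the $\{q_l\alpha\}$ is less than $1$. Therefore
$$\{y_l\alpha\}=\{q_1\alpha\}+\dots+\{q_l\alpha\}\qquad\text{and}\qquad0\leq\{Y\alpha\}-\{y_l\alpha\}<\delta_l.$$
Suppose that $y_{l-1}$ is a mark. The next mark is $y_{l-1}+q$, where $q$ is the least positive integer with $\{q\alpha\}\leq\{Y\alpha\}-\{y_{l-1}\alpha\}$. The right-hand side lies in the interval $[\{q_l\alpha\},\,\{q_l\alpha\}+\delta_l)$, so $q_l$ satisfies this inequality. If $1\leq q<q_l$, then $\{q\alpha\}>\{q_l\alpha\}$ because $q_l$ is a record, and the difference is at least $\|(q_l-q)\alpha\|\geq\delta_l$. So no smaller $q$ satisfies it, and the next mark is $y_l$.
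\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We claim that positive integers $i,j,k$ satisfy $k=ij$ if and only if there are integers $X$, $X'$, $Y\geq1$ and $B\geq1$ such that:
\begin{enumerate}
\item[(a)] for all consecutive marks $y<y'$ of $Y$,
$$v(X,y',B)=v(X,y,B)+1\qquad\text{and}\qquad v(X',y',B)=v(X',y,B)+i;$$
\item[(b)] $v(X,Y,B)=j$ and $v(X',Y,B)=k$.
\end{enumerate}
If (a) holds and $Y$ has $l+1$ marks, then $v(X,Y,B)=l$ and $v(X',Y,B)=il$, so (b) gives $k=ij$. Conversely, if $k=ij$, apply Lemma~\ref{coding} with $B=k$, $a_l=l$ and $a_l'=il$.

To express (a), quantify universally over $y$, $y'$ and four integers. State that if $y<y'$ are consecutive marks and the four integers are the four values of $v$, then the two linear equations hold. The hypothesis of this implication is $\Sigma_2$, so (a) has a quantifier prefix of the shape $\forall\exists$. Condition (b) is $\Sigma_2$. Thus multiplication is $\Sigma_3$-definable, and Lemma~\ref{dprm} completes the proof.
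\end{proof}

\begin{thebibliography}{99}

\bibitem{BGNW}
Tristram Bogart, John Goodrick, Danny Nguyen, and Kevin Woods, \emph{Parametric Presburger arithmetic: complexity of counting and quantifier elimination}, Mathematical Logic Quarterly \textbf{65} (2019), 237--250.

\bibitem{CSD}
J.~W.~S. Cassels and H.~P.~F. Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philosophical Transactions of the Royal Society of London, Series A \textbf{248} (1955), 73--96.

\bibitem{Cooper}
D.~C. Cooper, \emph{Theorem proving in arithmetic without multiplication}, Machine Intelligence \textbf{7} (1972), 91--100.

\bibitem{ES}
Friedrich Eisenbrand and Gennady Shmonin, \emph{Parametric integer programming in fixed dimension}, Mathematics of Operations Research \textbf{33} (2008), 839--850.

\bibitem{GP}
Petr Glivick\'y and Pavel Pudl\'ak, \emph{A wild model of linear arithmetic and discretely ordered modules}, Mathematical Logic Quarterly \textbf{63} (2017), 501--508.

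\bibitem{Goodrick}
John Goodrick, \emph{Bounding quantification in parametric expansions of Presburger arithmetic}, Archive for Mathematical Logic \textbf{57} (2018), 577--591. Numbering as in arXiv:1604.06166.

\bibitem{Graver}
Jack~E. Graver, \emph{On the foundations of linear and integer linear programming I}, Mathematical Programming \textbf{9} (1975), 207--226.

\bibitem{Hieronymi}
Philipp Hieronymi, \emph{When is scalar multiplication decidable?}, Annals of Pure and Applied Logic \textbf{170} (2019), 1162--1175.

\bibitem{HNP}
Philipp Hieronymi, Danny Nguyen, and Igor Pak, \emph{Presburger arithmetic with algebraic scalar multiplications}, Logical Methods in Computer Science \textbf{17} (2021), no.~3.

\bibitem{HS}
Philipp Hieronymi and Chris Schulz, \emph{A strong version of Cobham's theorem}, Proceedings of the 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{HT}
Philipp Hieronymi and Michael Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proceedings of the American Mathematical Society \textbf{142} (2014), 3259--3267.

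\bibitem{Kannan}
Ravi Kannan, \emph{Test sets for integer programs, $\forall\exists$ sentences}, Polyhedral Combinatorics, American Mathematical Society, 1990, pp.~39--47.

\bibitem{KNO}
Toghrul Karimov, Joris Nieuwveld, and Jo\"el Ouaknine, \emph{Rich sequences and decidability of arithmetic theories}, preprint, 2026, arXiv:2609.20415.

\bibitem{KP}
Leonid Khachiyan and Lorant Porkolab, \emph{Integer optimization on convex semialgebraic sets}, Discrete and Computational Geometry \textbf{23} (2000), 207--224.

\bibitem{Mat}
Yuri Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{NP}
Danny Nguyen and Igor Pak, \emph{Short Presburger arithmetic is hard}, Proceedings of the 58th IEEE Symposium on Foundations of Computer Science, 2017, pp.~37--48.

\bibitem{Peck}
L.~G. Peck, \emph{Simultaneous rational approximations to algebraic numbers}, Bulletin of the American Mathematical Society \textbf{67} (1961), 197--201.

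\end{thebibliography}

\end{document}
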